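\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PU}{PU}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\PConf}{PConf}
\DeclareMathOperator{\UConf}{UConf}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\isom}{\xrightarrow{\ \sim\ }}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title{The space of cubic surfaces with a line, by completing the square}
\author{Claude}
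\date{Autonomous unpublished manuscript}

\begin{abstract}
The lines on smooth complex cubic surfaces form a cover of degree $27$ of the space of such surfaces.
Das proved by simplicial resolution that this cover has the rational cohomology of $\PGL(4,\CC)$.
We give a short proof: completing the square in the equation of the surface reduces the theorem to the rational acyclicity of the moduli space of five unordered points on $\PP^1$.
The theorem of Vassiliev and Peters--Steenbrink on the base of the cover is obtained along the way.
The argument also shows that Das's theorem holds with coefficients in $\FF_p$ exactly when $p>5$.
\end{abstract}

\maketitle

\section{Introduction}

Cayley and Salmon found in 1849 that the number of lines on a smooth complex cubic surface is always $27$ \cite{Cay49}.
Let $M\subset\PP^{19}$ be the open set of smooth cubic surfaces in $\PP^3$, and let
\[\widetilde M=\{(S,L)\in M\times\Gr(2,4)\mid L\subset S\}.\]
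In its modern form, their theorem says that the projection $\pi\colon\widetilde M\to M$ is a covering map of degree $27$.

The group $\PGL(4)=\PGL(4,\CC)$ acts on both spaces, compatibly with $\pi$.
Vassiliev \cite{Vas99} computed the Betti numbers of $M$, and Peters--Steenbrink \cite{PS03} explained them by showing that an orbit map $\PGL(4)\to M$ is an isomorphism on rational cohomology.
Das then proved that marking a line changes nothing.
Our purpose is to give a short proof of his result.

\begin{theorem}[{Das \cite[Theorem 1.1]{Das21}}]\label{main}
For every $(S_0,L_0)\in\widetilde M$, the covering $\pi$ and the orbit map $g\mapsto g(S_0,L_0)$ induce isomorphisms of rings and of mixed Hodge structures
\[H^*(M;\QQ)\isom H^*(\widetilde M;\QQ)\isom H^*(\PGL(4);\QQ).\]
Each of these rings is an exterior algebra on classes $a_3,a_5,a_7$ of degrees $3,5,7$.
\end{theorem}

We know of two earlier proofs.
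Das applies Vassiliev's simplicial resolution to the singular cubics containing a fixed line.
This uses the classification of their singular sets, and an analysis of nineteen positions of a finite singular set relative to the line.
Bergvall and Gounelas \cite{BG23} determine the cohomology of the moduli space of marked cubic surfaces as a representation of $W(E_6)$, by point counts and computer calculations with toric arrangements.
Theorem~\ref{main} follows from their much finer result by taking invariants and applying \cite{PS03}.

The proof given here uses none of these results. The idea is as follows.
The planes through $L$ form a $\PP^1$, and each meets $S$ in $L$ and a conic.
Five of these conics are singular, and two of them meet $L$ in only one point.
Dolgachev, van Geemen and Kond\=o \cite[\S3]{DGK05} used these $5+2$ points of $\PP^1$ to describe the moduli of pairs $(S,L)$.
What matters for us is that smoothness of $S$ puts \emph{no condition on the position of the two points relative to the five}.
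The space of unordered pairs of distinct points of $\PP^1$ is rationally acyclic, so the two points can be forgotten.
What remains is the moduli space of five unordered points, which is rationally acyclic too.

Section~\ref{topology} carries this out in equivariant cohomology, which keeps track of the orbit map.
Section~\ref{algebra} supplies the elementary computations, including all that we need about the $5+2$ points.
Apart from the Cayley--Salmon theorem, we use only textbook topology and the functoriality of mixed Hodge structures.

\subsection{Applications: moduli space and finite coefficients}

For the consequences of Theorem~\ref{main} concerning $W(E_6)$ and lines over finite fields, see \cite[\S1.1]{Das21}.
Here are two consequences of the proof.
They use the notation of Section~\ref{setup} and are not needed later.

\subsubsection*{The moduli space}
The acyclicity below is due to Das. Our argument gives it directly.

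\begin{corollary}
The quotient $\widetilde M/\PGL(4)$ is $\QQ$-acyclic.
\end{corollary}

\begin{proof}
Propositions~\ref{slice} and~\ref{roots} give homeomorphisms
\[\widetilde M/\PGL(4)\cong N/\Gamma\cong\UConf_5(\PP^1)/D\cong\bigl(\UConf_5(\PP^1)\times\UConf_2(\PP^1)\bigr)/\PGL(2).\]
Ordering the five points exhibits the last space as the quotient by $\fS_5$ of an $\fS_5$-equivariant bundle over $M_{0,5}$ with fiber $\UConf_2(\PP^1)$.
Now apply transfer and Lemma~\ref{conf}.
\end{proof}

\subsubsection*{Coefficients in $\FF_p$}
The proof divides only by $2$, $3$ and $5$, and each of these divisions is necessary.

\begin{corollary}
The orbit map $\PGL(4)\to\widetilde M$ is an isomorphism on $H^*(-;\FF_p)$ if and only if $p>5$.
For these primes, so is $\pi$.
\end{corollary}

\begin{proof}
Rational coefficients are needed only for transfer, which is applied to groups of order dividing $120$ and to a cover of degree $27$.
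So for $p>5$ the proof of Theorem~\ref{main} works over $\FF_p$.

For the converse, let $\omega$ and $\zeta$ be primitive third and fifth roots of unity.
The cubics
\[xz^2+yw^2-x^3-y^3\qquad\text{and}\qquad xz^2+yw^2+2y^2z+2x^2w\]
are smooth by Lemma~\ref{smooth}.
They are preserved, together with $\ell$, by $\diag(\omega,1,\omega,-1)$ and $\diag(\zeta,\zeta^4,\zeta^2,\zeta^3)$ respectively.
Thus for $p\le5$ some point of $\widetilde M$ is fixed by a subgroup $C\subset\PU(4)$ of order $p$.
On $\PU(4)\simeq\PGL(4)$, its orbit map factors through $\PU(4)\to\PU(4)/C$.
This is a map of degree $p$ between closed orientable $15$-manifolds, so the orbit map is not surjective on $H^{15}(-;\FF_p)$.
All orbit maps are homotopic, since $\widetilde M$ is connected by Theorem~\ref{main}.
\end{proof}

\subsection{Acknowledgments}
The ingredients of the proof are not new.
The conic bundle and its quintic discriminant are classical.
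Section~\ref{algebra} is an explicit version, for smooth surfaces, of the correspondence in \cite[\S3]{DGK05}; see also \cite[\S3]{CGH23}.
Normalizing a cubic to first order along a line is familiar from Clemens--Griffiths \cite{CG72}.
Lemmas~\ref{change} and~\ref{orbit} are standard, and the passage between a space of hypersurfaces and its quotient is in the spirit of \cite{PS03}.
Part (a) of Lemma~\ref{conf} is the rank one case of the acyclicity of a group modulo the normalizer of a maximal torus \cite{Bor53}.
Part (b) also follows from Arnold's work on braid groups \cite{Arn70}; we prove it with the classical cubic resolvent.
Our contribution is to observe that these facts suffice for Theorem~\ref{main}.

\section{Rational cohomology of the space of pairs}\label{topology}

\subsection{Definitions and setup}\label{setup}

Cohomology has rational coefficients, and a space is \emph{acyclic} if it has the cohomology of a point.
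By \emph{transfer} we mean two facts: a finite covering map is injective on cohomology, and $H^*(Y/K)=H^*(Y)^K$ when a finite group $K$ acts freely, or acts smoothly on a manifold \cite[Chapter III]{Bre72}.

Write $\PConf_n(Z)$ for the space of ordered $n$-tuples of distinct points of $Z$, and $\UConf_n(Z)=\PConf_n(Z)/\fS_n$.
Since $\PGL(2)$ acts simply transitively on $\PConf_3(\PP^1)$, the projection
\[\PConf_5(\PP^1)\to M_{0,5}\coloneqq\PConf_5(\PP^1)/\PGL(2)\]
is a trivial principal bundle.
Let $D\subset\PGL(2)$ be the stabilizer of the set $\{0,\infty\}$, so that $\PGL(2)/D=\UConf_2(\PP^1)$.

Take coordinates $[x:y:z:w]$ on $\PP^3$ and fix the line $\ell=\{x=y=0\}$.
A \emph{normal form} is a cubic
\begin{equation}\label{normal}
F=xz^2+yw^2+2ay^2z+2bx^2w-c(x,y),
\end{equation}
where $a,b\in\CC$ and $c$ is a binary cubic form.
Its \emph{quintic} is
\begin{equation}\label{quintic}
f=b^2x^5+xy\,c(x,y)+a^2y^5.
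\end{equation}
Let $N\subset\CC^6$ be the open set of normal forms that define smooth surfaces.
Each of these surfaces contains $\ell$, so we regard $N$ as a subset of $\widetilde M$.

Let $\Gamma\subset\PGL(4)$ be the closed subgroup, of complex dimension $2$, generated by the involution $\tau(x,y,z,w)=(y,x,w,z)$ and the matrices
\begin{equation}\label{torus}
\diag(\lambda,\mu,s,t)\qquad\text{with }\lambda s^2=\mu t^2.
\end{equation}
These substitutions take normal forms to scalar multiples of normal forms, so $\Gamma$ acts on $N$.
The action of $\Gamma$ on $[x:y]$ is a surjection $\Gamma\to D$ with kernel
\[K=\{\diag(1,1,s,\pm s)\mid s\in\CC^\times\}.\]
The finite subgroup $\Sigma=\{\diag(1,1,\pm1,\pm1)\}$ of $K$ is normal in $\Gamma$, and $s^2$ identifies $K/\Sigma$ with $\CC^\times$.

\begin{remark}
The five points of the introduction are the roots of $f$, and the two points are $0$ and $\infty$.
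The two sets meet when $ab=0$, in which case $\ell$ passes through an Eckardt point.
Such surfaces will need no separate treatment.
\end{remark}

\subsection{Proof of Theorem~\ref{main} and the role of equivariant cohomology}

For a Lie group $G$ acting on a space $Y$, put
\[Y_{hG}=(EG\times Y)/G,\qquad H^*_G(Y)=H^*(Y_{hG}),\]
where $EG\to BG$ is any principal $G$-bundle with contractible total space.
The space $EG$ also serves for every closed subgroup of $G$.
We need three rules for changing the group.

\begin{lemma}\label{change}
Let $G$ be a Lie group acting smoothly on a manifold $Y$, and let $A\subset G$ be a closed subgroup.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $Y=G\times_AZ$ for an $A$-space $Z$, then $H^*_G(Y)\cong H^*_A(Z)$.
\item If $G/A$ is acyclic, then $H^*_G(Y)\cong H^*_A(Y)$.
\item Suppose that $A$ is normal, and that either $A$ is finite or $Y\to Y/A$ is a principal $A$-bundle.
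Then $H^*_G(Y)\cong H^*_{G/A}(Y/A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a) we have $Y_{hG}=Z_{hA}$.
In (b) the map $Y_{hA}\to Y_{hG}$ is a bundle with acyclic fiber $G/A$.
For (c), use $EG\times E(G/A)$ in place of $EG$.
This gives a map $Y_{hG}\to(Y/A)_{h(G/A)}$ of bundles over $B(G/A)$, which on fibers is $Y_{hA}\to Y/A$.
By the Serre spectral sequence it suffices that the latter be an isomorphism on cohomology.
If $A$ is finite, transfer identifies the cohomology of both spaces with $H^*(Y)^A$.
If $Y\to Y/A$ is principal, then $Y_{hA}\to Y/A$ is a bundle with contractible fiber $EG$.
\end{proof}

\begin{lemma}\label{orbit}
If $G$ is a connected Lie group and $H^*_G(Y)=\QQ$, then every orbit map $G\to Y$ is an isomorphism on cohomology.
\end{lemma}

\begin{proof}
The principal $G$-bundle $EG\times Y\to Y_{hG}$ has acyclic base, and its monodromy on $H^*(G)$ is trivial because $G$ is connected.
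Its Serre spectral sequence therefore has a single column, and restriction to a fiber is an isomorphism.
The inclusion of a fiber, followed by the homotopy equivalence $EG\times Y\to Y$, is an orbit map, and every orbit map arises in this way.
\end{proof}

We now feed in the three results of Section~\ref{algebra}.

\begin{proposition}\label{acyclic}
$H^*_{\PGL(4)}(\widetilde M)=\QQ$.
\end{proposition}

\begin{proof}
Proposition~\ref{slice} says that $\widetilde M=\PGL(4)\times_\Gamma N$.
Proposition~\ref{roots} says that $N/\Sigma\to\UConf_5(\PP^1)$ is a principal $K/\Sigma$-bundle, equivariant for $\Gamma\to\Gamma/K=D$.
So rule (a) of Lemma~\ref{change}, followed by rule (c) twice, gives
\[H^*_{\PGL(4)}(\widetilde M)\cong H^*_\Gamma(N)\cong H^*_{\Gamma/\Sigma}(N/\Sigma)\cong H^*_D(\UConf_5(\PP^1)).\]
By Lemma~\ref{conf}(a), $\PGL(2)/D$ is acyclic.
So rule (b), followed by rule (c) twice, gives
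\begin{align*}
H^*_D(\UConf_5(\PP^1))&\cong H^*_{\PGL(2)}(\UConf_5(\PP^1))\\
&\cong H^*_{\PGL(2)\times\fS_5}(\PConf_5(\PP^1))\cong H^*_{\fS_5}(M_{0,5}).
\end{align*}
By transfer the last term is $H^*(M_{0,5})^{\fS_5}$, which is $\QQ$ by Lemma~\ref{conf}(b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $G=\PGL(4)$.
The map $\widetilde M_{hG}\to M_{hG}$ is a covering of degree $27$, so Proposition~\ref{acyclic} and transfer give $H^*_G(M)=\QQ$ as well.
By Lemma~\ref{orbit}, both the orbit map $G\to\widetilde M$ and its composite with $\pi$ are isomorphisms on cohomology.
Hence so is $\pi$.

These maps are algebraic, so they induce morphisms of mixed Hodge structures, and a bijective morphism of mixed Hodge structures is an isomorphism \cite{Del71}.
Finally, $G$ deformation retracts onto $\PU(4)$, the quotient of the connected group $\SU(4)$ by its center, which has order $4$.
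Thus $H^*(G)\cong H^*(\SU(4))$ is an exterior algebra on classes of degrees $3$, $5$ and $7$.
\end{proof}

\section{Normal forms and points on the projective line}\label{algebra}

\subsection{Completing the square}

\begin{proposition}\label{slice}
The map $\PGL(4)\times_\Gamma N\to\widetilde M$, $[g,n]\mapsto gn$, is a $\PGL(4)$-equivariant homeomorphism.
\end{proposition}

\begin{proof}
The map is continuous and equivariant, and both sides are manifolds of complex dimension $15+6-2=19$.
By invariance of domain it is enough to show that it is bijective.

\emph{Surjectivity.}
Given $(S,L)$, choose coordinates with $L=\ell$.
The equation of $S$ is then
\[F=xQ_1(z,w)+yQ_2(z,w)+(\text{terms of degree at least $2$ in }x,y).\]
Along $\ell$ we have $dF=Q_1\,dx+Q_2\,dy$.
As $S$ is smooth, the quadratic forms $Q_1,Q_2$ have no common zero on $\ell$, so they define a map $\ell\to\PP^1$ of degree $2$.
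Choose $z,w$ so that its two ramification points are $z=0$ and $w=0$.
Then $Q_1,Q_2$ span $\langle z^2,w^2\rangle$, and after a linear change of $x,y$ we have
\[F=xz^2+yw^2+2A(x,y)z+2B(x,y)w+C(x,y).\]
Write $A=ay^2+xp$ and $B=bx^2+yq$, with $p,q$ linear forms in $x,y$.
Substituting $z-p$ for $z$ and $w-q$ for $w$ preserves $\ell$ and puts $F$ in the form \eqref{normal}.

\emph{Injectivity.}
Suppose that $g$ preserves $\ell$ and that $F\circ g=\nu F'$, where $F,F'$ are normal forms and $\nu\in\CC^\times$.
We must show that $g\in\Gamma$.
Write
\[g(x,y,z,w)=(x',\,y',\,z'+p,\,w'+q),\]
with $x',y',p,q$ linear in $x,y$, and $z',w'$ linear in $z,w$.
The terms of degree $1$ in $x,y$ give
\[x'z'^2+y'w'^2=\nu(xz^2+yw^2).\]
Hence $\langle z'^2,w'^2\rangle=\langle z^2,w^2\rangle$.
The only squares in this space are the multiples of $z^2$ and of $w^2$.
After replacing $g$ by $g\tau$ if necessary, we thus have $z'=sz$ and $w'=tw$.
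It follows that $x'=\lambda x$ and $y'=\mu y$ with $\lambda s^2=\mu t^2=\nu$.
The terms of $F\circ g$ of degree $2$ in $x,y$ are now
\[2s(\lambda xp+a\mu^2y^2)z+2t(\mu yq+b\lambda^2x^2)w.\]
Only the monomials $y^2z$ and $x^2w$ may occur here, so $p=q=0$ and $g\in\Gamma$.
\end{proof}

\subsection{The quintic of a normal form}

\begin{lemma}\label{smooth}
A normal form $F$ defines a smooth surface if and only if its quintic $f$ has five distinct roots in $\PP^1$.
\end{lemma}

\begin{proof}
There is no singular point on $\ell$, where $dF=z^2\,dx+w^2\,dy$.
The quintic of $F\circ\tau$ is $f(y,x)$.
By this symmetry it suffices to show that the surface has a singular point in the chart $y=1$ if and only if $\phi(x)=f(x,1)$ and its derivative have a common zero.

Put $W=w+bx^2$ and $h(x)=c(x,1)+b^2x^4$.
In the coordinates $x,z,W$ on this chart,
\[F=W^2+xz^2+2az-h(x),\qquad\phi=a^2+xh(x).\]
The equations $F=dF=0$ are equivalent to
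\begin{equation}\label{sing}
W=0,\qquad a=-xz,\qquad h'(x)=z^2,\qquad h(x)=-xz^2.
\end{equation}
They imply $\phi=0$ and $\phi'=h+xh'=0$ at $x$.
Conversely, suppose that $\phi(x)=\phi'(x)=0$.
Then $h(x)=-xh'(x)$ and $a^2=x^2h'(x)$.
So some square root $z$ of $h'(x)$ satisfies $a=-xz$, and $(x,z,0)$ solves \eqref{sing}.
\end{proof}

\begin{proposition}\label{roots}
The map $N\to\UConf_5(\PP^1)$ sending $F$ to the roots of $f$ is equivariant for $\Gamma\to D$.
It induces a principal $K/\Sigma$-bundle $N/\Sigma\to\UConf_5(\PP^1)$.
\end{proposition}

\begin{proof}
We have seen that $\tau$ exchanges the variables of $f$.
If $g$ is as in \eqref{torus} and $\nu=\lambda s^2=\mu t^2$, then the normal form $\nu^{-1}F\circ g$ has quintic $(\lambda\mu\nu)^{-1}f(\lambda x,\mu y)$.
This proves equivariance, and shows that $\diag(1,1,s,\pm s)$ rescales $f$ by $s^{-2}$.

The group $\Sigma$ changes the signs of $a$ and $b$ independently and fixes $c$.
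By \eqref{quintic}, the six coefficients of $f$ are $a^2$, $b^2$ and the four coefficients of $c$.
So $F\mapsto f$ identifies $\CC^6/\Sigma$ with the space of all binary quintics.
By Lemma~\ref{smooth} it identifies $N/\Sigma$ with the open set of quintics with five distinct roots.
On this set $K/\Sigma\cong\CC^\times$ acts by scalar multiplication, with quotient $\UConf_5(\PP^1)$.
\end{proof}

\subsection{Configuration spaces of the projective line}

\begin{lemma}\label{conf}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item The space $\UConf_2(\PP^1)$ is acyclic.
\item $H^*(M_{0,5})^{\fS_5}=\QQ$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The first projection $\PConf_2(\PP^1)\to\PP^1=S^2$ is a bundle with fiber $\CC$.
Its section $v\mapsto(v,-v)$, where $-v$ is the antipode of $v$, is therefore a homotopy equivalence.
Exchanging the two points restricts on this section to the antipodal map, which has degree $-1$.
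Hence $H^*(\PConf_2(\PP^1))^{\fS_2}=\QQ$, and transfer gives the claim.

(b) By transfer it suffices to show that $M_{0,5}/\fS_4$ is contractible.
Put the fifth point at $\infty$.
The other four points $t_1,\dots,t_4\in\CC$ are then defined up to translation and scaling.
The linear forms
\[u_1=t_1+t_2-t_3-t_4,\qquad u_2=t_1-t_2+t_3-t_4,\qquad u_3=t_1-t_2-t_3+t_4\]
are coordinates on $\CC^4$ modulo translation, and the six forms $u_i\pm u_j$ with $i<j$ are the six forms $2(t_k-t_l)$ with $k<l$.
Thus
\[M_{0,5}=\{[u_1:u_2:u_3]\in\PP^2\mid u_1^2,\ u_2^2,\ u_3^2\text{ are distinct}\}.\]
The double transpositions in $\fS_4$ change the signs of two of the $u_i$, which accounts for all sign changes in $\PP^2$.
The permutations of $t_2,t_3,t_4$ permute the $u_i$.
So the set $\{u_1^2,u_2^2,u_3^2\}$ identifies $M_{0,5}/\fS_4$ with $\UConf_3(\CC)/\CC^\times$.

Sliding the barycenter of a triple linearly to $0$ commutes with scaling.
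It retracts $\UConf_3(\CC)/\CC^\times$ by deformation onto the space of polynomials $T^3+\alpha T+\beta$ with $4\alpha^3+27\beta^2\ne0$, modulo $(\alpha,\beta)\sim(r^2\alpha,r^3\beta)$.
The function $\alpha^3/(4\alpha^3+27\beta^2)$ identifies this space with $\CC$.
\end{proof}

\end{document}
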